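# Weak approximation of SPDEs to arbitrary order: the sharp cubature theorem, and a scheme that needs no spatial regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dörsek, Teichmann and Velušček proved that a weakly symmetric cubature formula on Wiener space of degree $2k+1$ approximates a semilinear SPDE with weak order $k$. They require a pseudocontractive semigroup and data compatible with $k+1$ powers of its generator. We show that $k$ powers suffice, for every $C_0$-semigroup, and that no formula can do with fewer. We also show that weak symmetry is necessary.

We then remove the compatibility hypothesis altogether. Degree-three steps taken at Poisson times, combined by Richardson extrapolation, give any prescribed weak order for every $C_0$-semigroup, every initial value and infinite-dimensional noise. A matching lower bound shows that the smoothness we require of the test function is optimal. As applications we obtain arbitrary weak order for the hyperbolic Anderson model and for reaction–diffusion equations with space-time white noise.

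## 1. Introduction

### 1.1 Setting

Let $A$ generate a $C_0$-semigroup $S$ on a real separable Hilbert space $H$. We consider mild solutions of

$$dX=(AX+b(X))\,dt+\sum_{j=1}^d V_j(X)\,dB^j,\qquad X_0=x,\tag{1}$$

and put $P_tf(x)=\mathbb Ef(X^x_t)$. The time horizon is $1$; other horizons follow by rescaling. The map $\sigma=(V_j)_{j\ge1}$ takes values in $\ell^2(H)$. We allow $d=\infty$ unless a cubature formula is involved. For $d<\infty$ the Stratonovich drift is $V_0=b-\frac12\sum_j DV_j\,V_j$.

Write $\langle x\rangle_E=1+\|x\|_E$, omitting the subscript when $E=H$. Let $C^r_p(E)$ be the space of Fréchet $C^r$ functions with

$$\|g\|_{r,p}=\max_{0\le i\le r}\sup_x\,\langle x\rangle_E^{-p}\|D^ig(x)\|<\infty .$$

A map is of class $\mathcal V^r$ if it is $C^r$ and its derivatives of orders $1,\dots,r$ are bounded.

The *degree* of a word $\alpha=(j_1,\dots,j_m)$ in the letters $0,\dots,d$ is $m$ plus the number of its zeros. A *cubature formula of degree $2k+1$* [LV] is a random Lipschitz path $\omega:[0,1]\to\mathbb R^d$, starting at $0$ and taking finitely many values, with the following property. With $\omega^0_t=t$, its expected iterated integrals of degree at most $2k+1$ equal the expected Stratonovich iterated integrals of Brownian motion. The formula is *symmetric* if $-\omega$ has the law of $\omega$. It is *weakly symmetric* if $\mathbb E\omega_t=0$ for all $t$.

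Put $\omega^{h,0}_t=t$ and $\omega^{h,j}_t=\sqrt h\,\omega^j_{t/h}$ for $j\ge1$. The cubature step is $Q_hg(x)=\mathbb Eg(y_h)$, where

$$y_t=S_tx+\sum_{j=0}^d\int_0^tS_{t-s}V_j(y_s)\,d\omega^{h,j}_s.\tag{2}$$

The equation is *compatible of order $m$* if there are continuously embedded separable Hilbert spaces $H=H_0\supset\dots\supset H_m$ such that:

- $S$ restricts to a $C_0$-semigroup on each $H_\ell$;
- $A$ maps $H_{\ell+1}$ boundedly into $H_\ell$;
- $V_0,\dots,V_d$ map each $H_\ell$ into itself.

The model case is $H_\ell=\operatorname{dom}A^\ell$. On a bounded domain, compatibility imposes boundary conditions on the nonlinearities, and generic problems violate them.

### 1.2 Previous results

The main theorem of Dörsek, Teichmann and Velušček [DTV, Theorem 5.8], which extends [BT], gives

$$P_1f(x)-Q_{1/n}^nf(x)=O(n^{-k})$$

for formulas of degree $2k+1$ and test functions with $2k+2$ derivatives. It assumes:

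- compatibility of order $k+1$, and $x\in H_{k+1}$;
- a pseudocontractive semigroup and $d<\infty$;
- weak symmetry;
- that $f$ and the $V_j$ can be approximated by cylindrical functions;
- that $P_t$ preserves the class of test functions.

To my knowledge this is still the best result of arbitrary order for (1) with a general generator.

Without high-order compatibility, the best orders I know of are low. Debussche [De] obtained weak order almost $1/2$ for parabolic equations with space-time white noise. For additive white noise and Nemytskii drift, Djurdjevac, Gerencsér and Kremp [DGK] reached strong, and hence weak, order almost $1$. Cox, Jentzen and Lindner [CJL] proved weak order almost $1$ for the hyperbolic Anderson model. Cui, Jin, Liu and Sheng [CJLS] recently extrapolated the exponential Euler scheme for wave equations with trace-class noise. They obtain order $\alpha$ under spatial regularity $\alpha\in(1,2]$, which is sharp for that scheme.

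### 1.3 The sharp theorem for the cubature scheme

**Theorem 1.** *Let $k\ge1$, $p\ge0$, and let $S$ be any $C_0$-semigroup. Assume compatibility of order $k$, with $V_0,\dots,V_d$ of class $\mathcal V^{2k+1}$ on each $H_\ell$. For every weakly symmetric formula of degree $2k+1$ there is $C$ such that, for all $f$, $n$ and $x\in H_k$,*

$$|P_1f(x)-Q^n_{1/n}f(x)|\le C\,n^{-k}\,\langle x\rangle_{H_k}^{p+2k+2}\,\sup_{t\le1}\|P_tf\|_{2k+2,p}.$$

*If $b$ and $\sigma$ are of class $\mathcal V^{2k+2}$ on $H$, the supremum is at most $C\|f\|_{2k+2,p}$.*

Finiteness of the supremum is assumed in [DTV]. The exponent of the weight is compared with theirs at the end of Section 3.

**Theorem 2.** *Fix any cubature formula of degree at least $3$, and put $e_n=P_1f(x)-Q^n_{1/n}f(x)$. In each statement below, $f$ is a continuous linear functional.*

*(a) Suppose the formula is not weakly symmetric. There is a linear equation with a unitary group, compatible of every order with $H_\ell=\operatorname{dom}A^\ell$, and there are $x\in\bigcap_\ell H_\ell$, $f$ and $c>0$ such that $\limsup_n e^{-c\sqrt n}|e_n|=\infty$.*

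*(b) Suppose it is weakly symmetric. Let $s\ge0$ and $\varepsilon_n\downarrow0$. For the same equation there are $x\in\operatorname{dom}|A|^s$ and $f$ with $\limsup_n n^s\varepsilon_n^{-1}|e_n|=\infty$.*

*(c) The conclusion of (b) also holds for an equation with $x=0$, self-adjoint $A\le0$, and affine vector fields with values in $\operatorname{dom}|A|^s$.*

So weak symmetry cannot be dropped from Theorem 1. Nor can the regularity index $k$ be lowered, either for the initial value or for the vector fields.

### 1.4 Arbitrary order without compatibility

By Theorem 2, going further requires a different scheme. We use one of two *kicks* $\Phi(\eta,x)$, $|\eta|\le1$. Neither involves $A$.

- **Cubature kick** ($d<\infty$). Take a symmetric formula of degree $3$. Set $\Phi(\eta,x)=y_1$, where $dy=\eta^2V_0(y)\,dt+\eta\sum_{j\ge1}V_j(y)\,d\omega^j$ and $y_0=x$.
- **Euler kick** ($d\le\infty$). Set $\Phi(\eta,x)=x+\eta^2b(x)+\eta\sum_{j\ge1}V_j(x)\xi_j$, with independent random signs $\xi_j$.

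For $0<h\le1$ define a Markov process $Y$ with $Y_0=x$. It follows the semigroup $S$ between the jump times of a Poisson process of rate $1/h$. At each jump time it is mapped by an independent copy of $\Phi(\sqrt h,\cdot)$. Put $R^h_tf(x)=\mathbb Ef(Y_t)$ and

$$\widehat R_{k,n}=\sum_{i=1}^kw_i\,R_1^{1/(in)},\qquad w_i=\frac{(-1)^{k-i}\,i^k}{i!\,(k-i)!}.$$

**Theorem 3.** *Let $k\ge1$, $p\ge0$, and let $S$ be any $C_0$-semigroup. Let $b$ and $\sigma$ be of class $\mathcal V^{4k}$ on $H$. For the cubature kick, assume this also of $V_0$. Then for all $f\in C^{4k}_p(H)$, all $n$ and **all** $x\in H$,*

$$|P_1f(x)-\widehat R_{k,n}f(x)|\le C\,n^{-k}\,\langle x\rangle^{p+4k}\,\|f\|_{4k,p}.\tag{3}$$

*The constant depends only on $k$, $p$, the kick, the bounds on the coefficients and $\sup_{t\le1}\|S_t\|$. For the Euler kick it does not depend on $d$.*

One sample of $\widehat R_{k,n}f(x)$ uses $nk(k+1)/2$ kicks on average. Its variance is bounded uniformly in $n$, by (13) below. As in [DTV], only time is discretised.

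Theorem 3 covers the hyperbolic Anderson model $u_{tt}=u''+(b_0+b_1u)\dot W$ on $(0,1)$, with Dirichlet conditions and space-time white noise. Take $H=L^2\times H^{-1}$ and the orthonormal sine basis $(\phi_j)$. Then

$$\sum_j\|u\phi_j\|_{H^{-1}}^2=\sum_m(\pi m)^{-2}\|u\phi_m\|_{L^2}^2\le C\|u\|_{L^2}^2,$$

so $\sigma$ is affine and continuous. We obtain every weak order, for every initial value in $H$.

Theorem 3 uses $4k$ derivatives, negative weights and random times. For splitting methods all three are unavoidable. Consider the equations

$$H=L^2(\mathbb R),\quad S_t=\text{translation by }t,\quad d=1,\quad b=0,\quad V_1\equiv v_\varepsilon=\varepsilon^{-1/2}1_{[0,\varepsilon)},\quad x=0.\tag{4}$$

A *splitting output with $N$ kicks* is a vector $Y$ obtained from $0$ by applying, in any order, operators $S_t$ and $N$ additions of multiples of $v_\varepsilon$. A *splitting rule* is a finite signed measure $\rho$ on such pairs $(Y,N)$. It approximates $P_1f(0)$ by $\int f(Y)\,d\rho$, at *cost* $\int N\,d|\rho|$.

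The method $\widehat R_{k,n}$ is a splitting rule of cost $O(n)$, and the constant in (3) is uniform in $\varepsilon$.

**Theorem 4.** *(a) For every integer $r\ge1$ there is $c_r>0$ with the following property. For every $n$ there are $\varepsilon$ and $f$, with $\|f\|_{r,0}\le1$, for which every splitting rule of cost at most $n$ has error at least $c_rn^{-r/4}$.*

*(b) For every $n$ there are $\varepsilon$ and two polynomials, with $C^r_4$-norms bounded by an absolute constant, such that every rule of cost at most $n$ given by a probability measure has error at least $1/(16n)$ on one of them.*

*(c) A rule that uses finitely many time grids, fixed independently of $\varepsilon$, has worst-case error at least $1$ over all $\varepsilon$ and all $f=\|\Pi\,\cdot\|^2$ with $\Pi$ an orthogonal projection.*

In particular, $n^{-k}$ is the exact minimax order of splitting rules on $C^{4k}_p$.

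Nonlinear Nemytskii operators are not Fréchet differentiable on $L^2$, but the method applies to them too. On $\mathcal O=(0,1)$, with Dirichlet, Neumann or periodic conditions, consider

$$du=(u''+b(u))\,dt+\sum_{j=1}^dV_j(u)\,dB^j+dW.\tag{5}$$

Here $d<\infty$, the functions $b,V_j:\mathbb R\to\mathbb R$ are of class $\mathcal V^{4k}$, and $W$ is a cylindrical Wiener process on $L^2(\mathcal O)$ independent of $B$. Use Euler kicks. Between kicks, follow the Gaussian equation $du=u''dt+dW$ exactly.

**Theorem 5.** *Let $2\le q_0<\infty$. For (5), the bound (3) holds for all $f\in C^{4k}_p(L^{q_0}(\mathcal O))$ and $x\in L^\infty(\mathcal O)$, with $\langle x\rangle_{L^\infty}$ in place of $\langle x\rangle$.*

**Sources of ideas.** Expanding around the linear flow is the idea behind the moving frame used in [DTV] and the mild Itô formula [DJR]. Poisson clocks were used for finite-dimensional equations with time-irregular coefficients by Zhang [Z] and Zhang–Zhao [ZZ]. Extrapolation of weak errors goes back to Talay and Tubaro [TT]. Signed combinations of randomised schemes appear in Alfonsi–Bally [AB] and, for Hamiltonian simulation, in Watson [W]. Bréhier [Br] showed that weak rates for SPDEs depend on the smoothness of the test function.

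## 2. Tools

Write $\|Y\|_q=(\mathbb E\|Y\|^q)^{1/q}$ for $2\le q<\infty$. For martingale differences $d_l$ and predictable $\psi$, Burkholder's inequalities give

$$\Big\|\sum_ld_l\Big\|_q^2\le C\sum_l\|d_l\|_q^2,\qquad\Big\|\int\psi\,dB\Big\|_q^2\le C\int\|\psi_s\|_q^2\,ds.\tag{6}$$

In Theorems 1 and 3 the coefficients are Lipschitz on bounded sets and grow at most linearly. By the standard theory [DZ] and localisation, (1) has a unique mild solution. It is Markov, and for $t\le1$

$$\|X^x_t-S_tx\|_q\le C\sqrt t\,\langle x\rangle.\tag{7}$$

Define

$$U_tg=g\circ S_t,\qquad L_jg=Dg\,V_j,\qquad\mathcal Lg=Dg\,b+\tfrac12\sum_{j\ge1}D^2g(V_j,V_j).$$

For $d<\infty$ we have $\mathcal L=L_0+\frac12\sum_{j\ge1}L_j^2$. Apply Itô's formula to the semimartingale

$$s\mapsto S_{t-s}X_s=S_tx+\int_0^sS_{t-u}b(X_u)\,du+\int_0^sS_{t-u}\sigma(X_u)\,dB_u .$$

For $g\in C^2_p(H)$ this gives the pointwise identity

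$$P_tg=U_tg+\int_0^tP_s\,\mathcal L\,U_{t-s}g\,ds.\tag{8}$$

The next lemma replaces the dilation argument of [DTV]. It needs no contractivity.

**Lemma 6.** *Let $0<h\le1$, and let $(Y_i)$ be adapted to $(\mathcal F_i)$. Suppose*

$$Y_i=Z_i+\sum_{0\le l<i}\Gamma_{il}\Delta_l,$$

*where the $\Gamma_{il}$ are deterministic operators of norm at most $M$, $\Delta_l$ is $\mathcal F_{l+1}$-measurable, and $1+\|Z_i\|_q\le z$. Put $m_i=1+\|Y_i\|_q$, and assume*

$$\|\Delta_l\|_q\le c\sqrt h\,m_l,\qquad\|\mathbb E[\Delta_l\mid\mathcal F_l]\|_q\le c\,h\,m_l .$$

*Then $m_i\le2ze^{\gamma ih}$, where $\gamma$ depends only on $q$, $c$ and $M$.*

*Proof.* Split $\Delta_l$ into its conditional mean and a martingale difference. For fixed $i$, (6) gives

$$m_i\le z+Ch\sum_{l<i}m_l+C\Big(h\sum_{l<i}m_l^2\Big)^{1/2}.$$

We have $h\sum_{l<i}e^{\gamma lh}\le e^{\gamma ih}/\gamma$. The claim follows by induction once $C/\gamma+C/\sqrt{2\gamma}\le\frac12$. ∎

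We use a standard fact about superposition operators on a probability space.

**(N)** *Let $g$ be a $C^r$ map between separable Banach spaces, such that $g$ and its derivatives grow at most polynomially. For each $q$ and all sufficiently large $q'$, the map $Y\mapsto g(Y)$ is $C^r$ from $L^{q'}$ to $L^q$, with derivatives $D^ig(Y)$.*

Indeed, let $p$ be the growth exponent. If $Y_n\to Y$ in $L^{q'}$, then Vitali's theorem gives $\|D^ig(Y_n)-D^ig(Y)\|\to0$ in $L^a$ whenever $ap<q'$. Hölder's inequality and Taylor's formula then give (N).

The following lemma is also standard. We include the argument because Section 7 reuses it.

**Lemma 7.** *If $b$ and $\sigma$ are of class $\mathcal V^r$, then $\|P_tg\|_{r',p}\le C\|g\|_{r',p}$ for $t\le1$ and $0\le r'\le r$.*

*Proof.* Put $F=(b,\sigma)$ and

$$I(\phi,\psi)_t=\int_0^tS_{t-s}\phi_s\,ds+\int_0^tS_{t-s}\psi_s\,dB_s .$$

By (6) and Gronwall's lemma, the solution of the linear equation $\zeta=Sv+I(DF(X^x)\zeta+\Psi)$ satisfies

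$$\sup_t\|\zeta_t\|_q\le C\big(\|v\|+\|\Psi\|_{L^q([0,1]\times\Omega)}\big).\tag{9}$$

In the same way, $\sup_t\|X^{x+v}_t-X_t^x\|_q\le C\|v\|$.

Differentiate $X^x=Sx+I(F(X^x))$ formally $m\le r$ times. This defines an $m$-linear map $\zeta^m_x$ through an equation of the above form. For $m=1$ the forcing $\Psi$ vanishes. For $m\ge2$ the initial value vanishes, and $\Psi$ is a sum of terms $D^iF(X^x)(\zeta_x^{m_1},\dots,\zeta_x^{m_i})$ with $i\ge2$ and $\sum_l m_l=m$.

We use induction on $m$, for all $q$ simultaneously, with $\zeta^0_x=X^x$. By (9) and Hölder's inequality, $\zeta^m_x$ is bounded uniformly in $x$. By (9) and (N), it is norm continuous in $x$. The remainder $\zeta^{m-1}_{x+v}-\zeta^{m-1}_x-\zeta^m_x(v,\cdot)$ solves the linear equation with zero initial value. Its forcing is $o(\|v\|)$, by (N) and the induction hypothesis.

Hence $x\mapsto X^x_t$ is $C^r$ into every $L^q$, with uniformly bounded derivatives. Now apply (N) to $g$, and use Hölder's inequality and (7). ∎

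## 3. Proof of Theorem 1

We first prove the local estimate

$$|(Q_h-P_h)g(x)|\le Ch^{k+1}\langle x\rangle_{H_k}^{p+2k+2}\|g\|_{2k+2,p},\qquad x\in H_k.\tag{10}$$

In Steps 1–4, the symbol $O(\cdot)$ includes the factor $\langle x\rangle_{H_k}^{p+2k+2}\|g\|_{2k+2,p}$.

**Step 1: an expansion in which $A$ does not appear.** By (2), the path $s\mapsto S_{t-s}y_s$ is Lipschitz. The chain rule gives

$$g(y_t)=U_tg(x)+\sum_{j=0}^d\int_0^t(L_jU_{t-s}g)(y_s)\,d\omega^{h,j}_s .$$

Apply this identity again to each integrand, for as long as the word of integrators has degree at most $2k+1$. The words left over have degree at least $2k+2$ and length at most $2k+2$.

Each $L_j$ costs one derivative and one power of $\langle x\rangle$. Gronwall's lemma gives $\langle y_s\rangle\le C\langle x\rangle$. The total variation of $\omega^{h,j}$ is $O(\sqrt h)$ for $j\ge1$ and equals $h$ for $j=0$. Hence

$$Q_hg(x)=\sum_{\deg\alpha\le2k+1}h^{\deg\alpha/2}\int_{\Sigma_m}G_\alpha(h\tau)\,\mu_\alpha(d\tau)+O(h^{k+1}).\tag{11}$$

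Here $\alpha=(j_1,\dots,j_m)$, $\Sigma_m=\{0\le\tau_1\le\dots\le\tau_m\le1\}$, and

$$\mu_\alpha=\mathbb E[d\omega^{j_1}\otimes\dots\otimes d\omega^{j_m}],\qquad G_\alpha(t)=U_{t_1}L_{j_1}U_{t_2-t_1}\cdots L_{j_m}U_{h-t_m}g(x).$$

Call $\alpha$ a *block word* if it is a concatenation of blocks $(0)$ and $(j,j)$ with $j\ge1$. Such a decomposition is unique. Suppose there are $a$ blocks, $e$ of which are pairs. Let $\nu_\alpha$ be $2^{-e}$ times the image of Lebesgue measure on $\Sigma_a$ under the map to $\Sigma_m$ that repeats the time of each pair. For all other words put $\nu_\alpha=0$.

Iterating (8) $k+1$ times gives (11) with $P_h$ and $\nu_\alpha$ in place of $Q_h$ and $\mu_\alpha$.

**Step 2: the measure $\mu_\alpha-\nu_\alpha$ annihilates polynomials of degree $l$ whenever $\deg\alpha+2l\le2k+1$.** The expected Stratonovich signature of $(t,B_t)$ on $[0,1]$ is $\exp(e_0+\frac12\sum_je_j\otimes e_j)$ (Fawcett's formula; see [LV]). Its coefficient at a word $\beta$ is the total mass of $\nu_\beta$. So the cubature property says that $\mu_\beta$ and $\nu_\beta$ have the same total mass when $\deg\beta\le2k+1$.

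Put $\tau_0=0$. The polynomials

$$\pi_\gamma(\tau)=\prod_{i=1}^m\frac{(\tau_i-\tau_{i-1})^{\gamma_i}}{\gamma_i!},\qquad|\gamma|\le l,$$

span the polynomials of degree at most $l$. Let $\beta$ be obtained from $\alpha$ by inserting $\gamma_i$ zeros immediately before the $i$-th letter. Then $\deg\beta=\deg\alpha+2|\gamma|$.

Integrating out the inserted variables shows that $\int\pi_\gamma\,d\mu_\alpha$ is the total mass of $\mu_\beta$. The same computation applies to $\nu$ if $\alpha$ is a block word and no zero is inserted inside a pair. In all other cases $\beta$ is not a block word, and both $\int\pi_\gamma\,d\nu_\alpha$ and $\nu_\beta$ vanish. This proves Step 2.

**Step 3: if $a\le k$ and $m+a\le2k+2$, then $G_\alpha$ is $C^a$ with derivatives $O(1)$.** Put $\mathcal Ag(y)=Dg(y)Ay$. By the Leibniz rule, the following maps are bounded for $r\le2k+1$:

$$L_j:C^{r+1}_p(H_\ell)\to C^r_{p+1}(H_\ell),\qquad\mathcal A:C^{r+1}_p(H_\ell)\to C^r_{p+1}(H_{\ell+1}).$$

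The operators $U_u$, $u\le1$, are uniformly bounded on all these spaces. All three types of operator commute with restriction to a smaller $H_\ell$.

Call a bounded family $(g_\theta)$ in $C^r_p(H_\ell)$ *regular* if $D^ig_\theta(y)(v_1,\dots,v_i)$ is jointly continuous in $(\theta,y,v_1,\dots,v_i)$ for $i\le r$. The operators $L_j$ and $\mathcal A$ preserve regularity. By strong continuity, so does $U_u$, with $u$ as an additional parameter.

For $y\in H_{\ell+1}$, the orbit $u\mapsto S_uy$ is $C^1$ in $H_\ell$. Hence, for $g'\in C^{r+1}_p(H_\ell)$,

$$U_ug'-g'=\int_0^uU_v\,\mathcal Ag'\,dv\quad\text{on }H_{\ell+1}.$$

By regularity, directional derivatives of order at most $r$ pass under this integral.

Now consider $U_{u_0}L_{j_1}U_{u_1}\cdots L_{j_m}U_{u_m}g(x)$. The operators to the left of $U_{u_i}$ only take finitely many directional derivatives at one point. Therefore differentiation in $u_i$ replaces $U_{u_i}$ by $U_{u_i}\mathcal A$, and the result is continuous in $(u_0,\dots,u_m)$.

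This can be repeated $a$ times. It uses $m+a\le2k+2$ derivatives of $g$ and the spaces $H_0,\dots,H_a$. Since the $u_i$ are affine functions of $t$, Step 3 follows.

**Step 4: proof of (10).** The empty word contributes equally to $Q_h$ and $P_h$. If $\deg\alpha=1$, then $\nu_\alpha=0$, and $\mu_\alpha=0$ by weak symmetry.

If $2\le\deg\alpha\le2k+1$, put $a=k+1-\lfloor\deg\alpha/2\rfloor$. Then

$$1\le a\le k,\qquad m+a\le k+1+\lceil\deg\alpha/2\rceil\le2k+2,\qquad\deg\alpha+2(a-1)\le2k+1.$$

By Step 3, $G_\alpha(h\tau)$ is a polynomial in $\tau$ of degree at most $a-1$, plus $O(h^a)$. By Step 2, the polynomial does not contribute to $(Q_h-P_h)g(x)$. So $\alpha$ contributes $O(h^{\deg\alpha/2+a})=O(h^{k+1})$. This proves (10).

**Step 5: stability and summation.** We work in $H_k$. Gronwall's lemma gives $\|y_t-S_tx\|_{H_k}\le C\sqrt h\,\langle x\rangle_{H_k}$ for $t\le h$. Inserting this into (2) gives

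$$y_h-S_hx=\sum_{j\ge1}\int_0^hS_{h-s}V_j(S_sx)\,d\omega^{h,j}_s+\varrho,\qquad\|\varrho\|_{H_k}\le Ch\langle x\rangle_{H_k}.\tag{12}$$

The sum has mean zero by weak symmetry.

Let $h=1/n$. Apply Lemma 6 to the Markov chain with kernel $Q_h$, taking $\Delta_l=Y_{l+1}-S_hY_l$ and $\Gamma_{il}=S_{(i-l-1)h}$. For $i\le n$ and every $q$ we obtain

$$Q_h^i\langle\cdot\rangle_{H_k}^q(x)\le C\langle x\rangle^q_{H_k}.$$

Combine this with (10) and the identity

$$Q_h^nf-P_1f=\sum_{i=0}^{n-1}Q_h^i(Q_h-P_h)P_{1-(i+1)h}f.$$

This proves the estimate. The last sentence of the theorem is Lemma 7. ∎

**Remark on weights.** The paper [DTV] uses graded bounds $\|D^ig(x)\|\le C\langle x\rangle^{p-i}$ with $p>2k+2$, and relies on the $L_j$ preserving them. The operators $U_u$ and $\mathcal A$ always preserve these bounds. Whenever the $L_j$ do, for example if $\|D^iV_j(x)\|\le C\langle x\rangle_{H_\ell}^{1-i}$ on each $H_\ell$, the proof above gives their weight $\langle x\rangle^p$ when $P_tf$ is measured in the graded norm.

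## 4. Proof of Theorem 2

We use the uniform boundedness principle in the following form. If bounded operators $T_n:E\to H$ on a Banach space $E$ have unbounded norms, then there are $x\in E$ and $f\in H^*$ for which $f(T_nx)$ is unbounded.

**The equation for (a) and (b).** Regard $H=\ell^2(\mathbb N;\mathbb C)$ as a real Hilbert space. Let $(Ax)_m=i\pi m\,x_m$ for $m\ge1$. Let $V_1=J$ be complex conjugation, and let all other $V_j$, including $V_0$, vanish.

The map $J$ is an isometry of every $\operatorname{dom}|A|^s$. The Itô drift is $b(x)=x/2$, so $\mathbb EX_1^x=e^{1/2}S_1x$. Let $\mathcal E_nx$ be the difference between this mean and the mean of the $n$-step scheme. Then $\mathcal E_n$ is a bounded linear operator, and $e_n=f(\mathcal E_nx)$.

The modes evolve separately. Fix an integer $K\ge1$, let $h=1/n$, and consider the mode $m=Kn$. Substituting $y_{h\tau}=e^{i\pi K\tau}z_\tau$ in (2) gives

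$$dz_\tau=\sqrt h\,e^{-2\pi iK\tau}\,\bar z_\tau\,d\omega^1_\tau .$$

By Picard iteration, the mean one-step map on this mode is

$$\Lambda_h=(-1)^K\big(I+\sqrt h\,a_KJ+h\,b_K+O(h^{3/2})\big),$$

where

$$a_K=\int_0^1e^{-2\pi iK\tau}\,d(\mathbb E\omega^1_\tau),\qquad b_K=\mathbb E\iint_{0<u<\tau<1}e^{-2\pi iK(\tau-u)}\,d\omega^1_u\,d\omega^1_\tau .$$

By independence, the mean $n$-step map is $\Lambda_h^n$.

**(a)** Relabel the components so that $\mathbb E\omega^1\not\equiv0$. The derivative of this function is real and has integral zero. Hence $a_K\neq0$ for some $K\ge1$.

The real-linear map $a_KJ$ has eigenvalues $\pm|a_K|$. By continuity of eigenvalues, $\Lambda_h$ has spectral radius at least $1+\frac12|a_K|\sqrt h$ for small $h$. So $\|\Lambda_h^n\|\ge e^{|a_K|\sqrt n/3}$ for large $n$.

Let $E=\{x:\sum_me^{2m^{1/3}}|x_m|^2<\infty\}$, which is contained in every $H_\ell$. Then

$$\|\mathcal E_n\|_{E\to H}\ge e^{-(Kn)^{1/3}}\big(e^{|a_K|\sqrt n/3}-e^{1/2}\big).$$

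Apply uniform boundedness to $e^{-c\sqrt n}\mathcal E_n$ with $c=|a_K|/4$.

**(b)** Now $a_K=0$ for all $K$. By the Riemann–Lebesgue lemma we can fix $K$ with $|b_K|\le1/8$. Then $\|\Lambda_h^n\|\le e^{1/4}$ for large $n$, so

$$\|\mathcal E_n\|_{\operatorname{dom}|A|^s\to H}\ge c\,(e^{1/2}-e^{1/4})\,n^{-s}$$

for some $c>0$. Apply uniform boundedness to $n^s\varepsilon_n^{-1}\mathcal E_n$.

**(c)** Let $H=\ell^2\oplus\mathbb R$ and $x=0$, and put

$$A(y,z)=((-my_m)_m,0),\qquad V_1(y,z)=(v,\,u\cdot y),\qquad f(y,z)=z.$$

The other $V_j$ vanish. The Itô drift is $(0,\frac12u\cdot v)$, so $P_1f(0)=\frac12u\cdot v$.

Along the concatenated cubature path $\tilde\omega$, the final value of $z$ is

$$\sum_mu_mv_m\iint_{0<t'<t<1}e^{-m(t-t')}\,d\tilde\omega^1_{t'}\,d\tilde\omega^1_t.$$

Pairs of times in different steps contribute zero mean, by independence and weak symmetry. Hence

$$e_n=\sum_mu_mv_m\big(\tfrac12-\varphi(m/n)\big),\qquad\varphi(\lambda)=\mathbb E\iint_{0<t'<t<1}e^{-\lambda(t-t')}\,d\omega^1_{t'}\,d\omega^1_t .$$

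The function $\varphi$ is bounded and tends to $0$ at infinity. Fix an integer $K$ with $|\varphi(K)|\le1/4$.

For $\beta\in\ell^1$ take $u_m=\operatorname{sgn}(\beta_m)|\beta_m|^{1/2}$ and $v_m=m^{-s}|\beta_m|^{1/2}$. Then $V_1$ takes values in $\operatorname{dom}|A|^s$. Moreover, $e_n$ is a bounded linear functional of $\beta$, of norm at least $\frac14(Kn)^{-s}$. Uniform boundedness completes the proof. ∎

**Remark.** Case (a) occurs in every degree $r$. Concatenate $2^r$ independent rescaled copies of a formula of degree $r$. By Chen's identity, the result again has degree $r$. Starting from two distinct rescaled paths $u_0,v_0$, form the Thue–Morse concatenations $u_{i+1}=u_iv_i$ and $v_{i+1}=v_iu_i$.

The identity $uv-vu=[u-v,v-1]$ for signatures shows inductively that $u_i$ and $v_i$ have the same iterated integrals up to length $i$. Moving the weight of $u_r$ to $v_r$ therefore preserves the degree and changes the mean path. So one of the two formulas is not weakly symmetric.

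## 5. Proof of Theorem 3

The processes $X$ and $Y$ have the same unbounded part $A$ in their generators. It cancels exactly when they are compared, and so it never has to be commuted with a vector field.

Write $R_t=R_t^h$ and

$$\mathcal L^hg(x)=h^{-1}\big(\mathbb Eg(\Phi(\sqrt h,x))-g(x)\big).$$

**Step 1: properties of the kicks.** Both kicks satisfy the following, for every $q$.

- **(K1)** $\Phi(0,x)=x$, and $\Phi(-\eta,x)$ has the law of $\Phi(\eta,x)$. For $g\in C^2_p$ we have $\partial_\eta^2\,\mathbb Eg(\Phi(\eta,x))|_{\eta=0}=2\mathcal Lg(x)$.
- **(K2)** $\Phi$ is $C^{4k}$ into $L^q(\Omega;H)$, with $\|\partial_\eta^aD_x^i\Phi\|\le C\langle x\rangle^a$ for $1\le a+i\le4k$.
- **(K3)** $\|\Phi(\eta,x)-x\|_q\le C|\eta|\langle x\rangle$ and $\|\mathbb E\Phi(\eta,x)-x\|\le C\eta^2\langle x\rangle$.

For the Euler kick these follow directly from the formula. Indeed, by (6), the map $(z_j)\mapsto\sum_jz_j\xi_j$ is bounded from $\ell^2(H)$ to $L^q(\Omega;H)$, uniformly in $d$.

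For the cubature kick, (K1) follows from symmetry, the degree-three property and the expansion

$$g(\Phi)=g+\eta\sum_{j\ge1}\omega_1^jL_jg+\eta^2\Big(L_0g+\sum_{i,j\ge1}L_iL_jg\iint_{s<t}d\omega^i_s\,d\omega_t^j\Big)+o(\eta^2).$$

Property (K3) follows from (12), applied in $H$ with $A=0$.

For (K2), the flow is $C^{4k}$ in its initial value and parameter. The derivative $\partial^a_\eta D^i_xy$ solves a linear equation with bounded coefficient. Its forcing consists of bounded derivatives of the $V_j$, applied to lower derivatives of $y$ that carry at most $a$ derivatives in $\eta$ in total. An undifferentiated term $V_j(y)$ occurs only if $a\ge1$. Induction and Gronwall's lemma give (K2).

**Step 2: moments.** Condition on the Poisson clock, and let $N_t$ be the number of kicks up to time $t$. Apply Lemma 6 to the states just before the kicks and the state at time $t$. The $\Delta_l$ are the jumps, the $\Gamma_{il}$ are operators $S_u$ with $u\le1$, and (K3) supplies the hypotheses.

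The conditional $q$-th moment of $\langle Y_t\rangle$ is therefore at most $C\langle x\rangle^qe^{q\gamma hN_t}$. Moreover,

$$\mathbb Ee^{q\gamma hN_1}=\exp\big((e^{q\gamma h}-1)/h\big)\le\exp(e^{q\gamma}-1).$$

Hence

$$\sup_{h\le1,\ t\le1}\mathbb E\langle Y_t\rangle^q\le C\langle x\rangle^q.\tag{13}$$

**Step 3: comparison.** We claim that for $g\in C^2_p(H)$,

$$R_tg-P_tg=\int_0^tR_s(\mathcal L^h-\mathcal L)P_{t-s}g\,ds.\tag{14}$$

The process $s\mapsto g(S_{t-s}Y_s)$ is constant between kicks. Its jumps have compensator $(\mathcal L^hU_{t-s}g)(Y_s)\,ds$. Taking expectations gives the analogue of (8):

$$R_tg=U_tg+\int_0^tR_s\,\mathcal L^hU_{t-s}g\,ds.\tag{15}$$

Fix $h$ and $x$, and put $\phi(s)=R_sP_{t-s}g(x)$. Let $0<\delta\le s$ and $G=P_{t-s}g$. By the Markov property, (8) and (15),

$$\phi(s)-\phi(s-\delta)=R_{s-\delta}(R_\delta-P_\delta)G(x)=\int_0^\delta R_{s-\delta}\big(R_u\mathcal L^h-P_u\mathcal L\big)U_{\delta-u}G(x)\,du .$$

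By Lemma 7, (7) and (13), the integrand is bounded uniformly in $s$, $\delta$ and $u$. So $\phi$ is Lipschitz.

Now fix $s$ and let $u\le\delta\to0$. Almost surely $Y$ is continuous at $s$. Together with (7), this shows that the laws represented by $R_{s-\delta}R_u$ and $R_{s-\delta}P_u$ at $x$ converge weakly to the law of $Y_s$. Their moments of all orders are bounded.

The functions $(v,y)\mapsto\mathcal L^hU_vG(y)$ and $(v,y)\mapsto\mathcal LU_vG(y)$ are continuous and grow polynomially. Hence the left derivative of $\phi$ at $s$ is $R_s(\mathcal L^h-\mathcal L)G(x)$. Integrating over $s$ proves (14).

**Step 4: expansion of $\mathcal L^h$.** Let $g\in C^r_p(H)$ with $r\le4k$, and put $\Theta(\eta,x)=\mathbb Eg(\Phi(\eta,x))$. By (N), (K2) and (K3), $\Theta$ is $C^r$ and

$$\|\partial_\eta^aD^i_x\Theta\|\le C\|g\|_{r,p}\langle x\rangle^{p+a},\qquad a+i\le r.$$

By (K1), $\Theta$ is even in $\eta$. Taylor's formula with integral remainder of order $2m+2$ gives, for $1\le m\le k$,

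$$\mathcal L^h-\mathcal L=\sum_{j=1}^{m-1}h^j\mathcal D_j+h^m\mathcal D_m^h,\tag{16}$$

where

$$\mathcal D_jg=\frac{\partial_\eta^{2j+2}\Theta(0,\cdot)}{(2j+2)!},\qquad\mathcal D^h_jg=\int_0^1\frac{(1-\theta)^{2j+1}}{(2j+1)!}\,\partial_\eta^{2j+2}\Theta(\theta\sqrt h,\cdot)\,d\theta .$$

Since $2j+2\le4j$ for $j\ge1$, the maps

$$\mathcal D_j,\ \mathcal D_j^h:\ C^{4m}_p(H)\to C^{4(m-j)}_{p+4j}(H),\qquad1\le j\le m\le k,\tag{17}$$

are bounded uniformly in $h$.

**Step 5: expansion of $R_t$.** Define operators that do not depend on $h$ by

$$E_{0,t}=P_t,\qquad E_{j,t}=\sum_{i=1}^j\int_0^tE_{j-i,s}\,\mathcal D_i\,P_{t-s}\,ds .$$

The integrals are taken pointwise in $x$. The integrands are jointly measurable, because directional derivatives are pointwise limits of difference quotients. By (17), Lemma 7 and induction,

$$|E_{j,t}g(x)|\le C\|g\|_{4j,p}\langle x\rangle^{p+4j}.$$

We claim that for $0\le m\le k$, all $p\ge0$ and all $t\le1$,

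$$\Big|R_tg(x)-\sum_{j<m}h^jE_{j,t}g(x)\Big|\le Ch^m\|g\|_{4m,p}\langle x\rangle^{p+4m}.\tag{18}$$

For $m=0$ this follows from (13). For $m\ge1$, (14) and (16) give

$$R_tg=P_tg+\sum_{i=1}^{m-1}h^i\int_0^tR_s\mathcal D_iP_{t-s}g\,ds+h^m\int_0^tR_s\mathcal D^h_mP_{t-s}g\,ds .$$

The last term has the required size by (13), (17) and Lemma 7.

In the $i$-th term of the sum, $\mathcal D_iP_{t-s}g$ has norm at most $C\|g\|_{4m,p}$ in $C^{4(m-i)}_{p+4i}$. Apply (18) to it with $m-i$ in place of $m$. After multiplication by $h^i$, the remainder has the required size. For $1\le j<m$, the coefficients of $h^j$ add up to $E_{j,t}g$. This proves (18).

**Step 6: extrapolation.** We have $w_i=\prod_{l\ne i}\frac i{i-l}$. These are the Lagrange weights for evaluation at $0$ from the nodes $1,\frac12,\dots,\frac1k$. Therefore

$$\sum_iw_i=1,\qquad\sum_iw_i\,i^{-j}=0\quad(1\le j<k).$$

Apply (18) with $m=k$, $t=1$ and $h=1/(in)$, and sum with the weights $w_i$. This gives (3). In every estimate the semigroup entered only through $\sup_{t\le1}\|S_t\|$. ∎

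## 6. Proof of Theorem 4

Divide $\mathbb R$ into the cells $I_m=[m\varepsilon,(m+1)\varepsilon)$. Write $|y|_m=\|1_{I_m}y\|$, and put

$$f_2(y)=\|y\|^2=\sum_m|y|_m^2,\qquad f_4(y)=\sum_m|y|_m^4 .$$

Both come from multilinear forms of norm at most $1$. So their $C^r_4$-norms are bounded by an absolute constant.

An output $Y$ with $N$ kicks is a linear combination of $N$ translates of $v_\varepsilon$. It is therefore supported in at most $2N$ cells. By the Cauchy–Schwarz inequality,

$$f_2(Y)^2\le2Nf_4(Y).\tag{19}$$

The exact solution $X=\int_0^1S_{1-t}v_\varepsilon\,dB_t$ of (4) is centred Gaussian. It satisfies $\mathbb EX(\xi)^2\le1$ for almost every $\xi\in\mathbb R$, so $\mathbb E|X|_m^2\le\varepsilon$. Its covariance operator $\mathcal C$ has trace $1$. By Young's inequality, $\|\mathcal C\|\le\|v_\varepsilon\|_{L^1}^2=\varepsilon$. Hence

$$\mathbb Ef_2(X)=1,\qquad\operatorname{Var}f_2(X)=2\operatorname{tr}\mathcal C^2\le2\varepsilon,\qquad\mathbb Ef_4(X)\le3\sum_m(\mathbb E|X|_m^2)^2\le3\varepsilon.\tag{20}$$

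**(a)** Choose smooth functions $\chi,\zeta:[0,\infty)\to[0,1]$. Let $\chi=1$ near $0$ and $\chi=0$ on $[1,\infty)$. Let $\zeta=1$ near $1$, with support in $[\frac12,2]$. Put $\delta=1/(16n)$ and

$$f(y)=\delta^{r/4}\,\chi(f_4(y)/\delta)\,\zeta(f_2(y)).$$

For $1\le i\le4$, Hölder's inequality and the bound $f_4(v)^{1/4}\le\|v\|$ give

$$|D^if_4(y)(v_1,\dots,v_i)|\le C\sum_m|y|_m^{4-i}\prod_l|v_l|_m\le Cf_4(y)^{(4-i)/4}\prod_l\|v_l\|.$$

Thus all derivatives of $\chi\circ f_4$ are bounded independently of $\varepsilon$. The same is true of $\zeta\circ f_2$. Since $\chi(f_4(y)/\delta)=(\chi\circ f_4)(\delta^{-1/4}y)$, we obtain $\|f\|_{r,0}\le C_r$.

If $N\le2n$ and $f_2(Y)\ge\frac12$, then (19) gives $f_4(Y)\ge\delta$. So $f(Y)=0$ whenever $N\le2n$. For a rule of cost at most $n$, Markov's inequality gives

$$\Big|\int f(Y)\,d\rho\Big|\le\delta^{r/4}\,|\rho|(N>2n)\le\tfrac12\delta^{r/4}.$$

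By (20), $\mathbb Ef(X)\ge\frac34\delta^{r/4}$ for small $\varepsilon$. So the function $f/C_r$ has the required property.

**(b)** Take $\varepsilon=1/(48n)$. If the error on $f_2$ is at most $\frac12$, then (19) and Cauchy–Schwarz give

$$\tfrac12\le\int f_2\,d\rho\le\Big(2n\int f_4\,d\rho\Big)^{1/2}.$$

By (20), the error on $f_4$ is then at least $\frac1{8n}-3\varepsilon=\frac1{16n}$.

**(c)** All outputs lie in the span of $J$ translates of $v_\varepsilon$, where $J$ does not depend on $\varepsilon$. Let $\Pi$ be multiplication by the indicator of the complement of their supports. The rule returns $0$, while $\mathbb E\|\Pi X\|^2\ge1-J\varepsilon$. Let $\varepsilon\to0$. ∎

## 7. Proof of Theorem 5

Steps 5 and 6 of Section 5 use only the moment bound (13), Lemma 7, the expansion (16)–(17) and the identity (14). We establish each of these for equation (5).

Now let $\|Y\|_q$ denote the norm of $L^q(\Omega\times\mathcal O)$. It dominates the norm of $L^q(\Omega;L^{q_1}(\mathcal O))$ whenever $q_1\le q$. The inequalities (6) remain valid: apply their scalar versions at each point of $\mathcal O$, and then Minkowski's inequality.

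The heat semigroup is a $C_0$-semigroup of contractions on every $L^q(\mathcal O)$. The stochastic convolution $Z_t=\int_0^tS_{t-s}\,dW_s$ is a continuous Gaussian field with bounded variance [DZ]. Hence $\sup_{t\le1}\|Z_t\|_q<\infty$, and $\|Z_t\|_q\to0$ as $t\to0$.

**Moments.** The Nemytskii map $F=(b,V_1,\dots,V_d)$ is Lipschitz on every $L^q(\mathcal O)$. So (7) holds for each $q$, with $S_tx+Z_t$ in place of $S_tx$ and with weight $\langle x\rangle_{L^q}$. Property (K3) holds with the same weight.

Apply Lemma 6 with $W$ included in $\mathcal F_0$, taking as free terms the values of $S_ux+Z_u$ at the relevant times $u$. As in Step 2 of Section 5, this gives (13) in each $L^q$.

**Derivatives.** The operator $DF(u)$ is multiplication by a uniformly bounded function. Hence the linear estimate (9) holds for every $q$, with no loss of integrability. The additive noise does not appear in the variation equations.

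The higher derivatives of $F$ enter the proof of Lemma 7, and (K2), only through Hölder's inequality and (N). Apply these to the scalar function $F$, on the probability spaces $\Omega\times\mathcal O$ and $[0,1]\times\Omega\times\mathcal O$. Each application raises the required exponent by a finite amount.

It follows that for every $q$ there is $q'<\infty$ such that $x\mapsto X^x_t$ is of class $\mathcal V^{4k}$ from $L^{q'}(\mathcal O)$ to $L^q(\Omega\times\mathcal O)$, uniformly in $t$. Property (K2) holds between the same spaces.

Now compose with a test function, using (N) once more. For each $p$ and $q$ we obtain $q'<\infty$ such that

$$P_t:C^r_p(L^q)\to C^r_p(L^{q'}),\qquad\mathcal D_j,\ \mathcal D_j^h:C^{4m}_p(L^q)\to C^{4(m-j)}_{p+4j}(L^{q'})$$

are uniformly bounded, for $r\le4k$ and $1\le j\le m\le k$. The expansion (16) holds on $L^{q'}$.

**Comparison.** Redefine $U_tg(x)=\mathbb Eg(S_tx+Z_t)$. Enlarge the initial $\sigma$-field by the whole of $W$; then $B$ is still a Brownian motion. Put $Z_{s,t}=\int_s^tS_{t-u}\,dW_u$. The process

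$$s\mapsto S_{t-s}X_s+Z_{s,t}=S_tx+Z_t+\int_0^sS_{t-u}b(X_u)\,du+\int_0^sS_{t-u}\sigma(X_u)\,dB_u$$

is an Itô process in $L^q(\mathcal O)$. Itô's formula holds for $C^2$ functions of Itô processes in UMD spaces, and in particular in $L^q$ for $2\le q<\infty$ [BNVW].

The variable $Z_{s,t}$ is independent of $X_s$ and has the law of $Z_{t-s}$. Taking expectations in Itô's formula therefore gives (8).

Likewise, $S_{t-s}Y_s+Z_{s,t}$ is constant between kicks, and $Z_{s,t}$ is independent of $Y_s$. This gives (15). The derivation of (14) from (8) and (15) used only stochastic continuity, the moment bounds and the $C^2_p$-bound on $P_tg$. All of these have now been established.

The induction (18) composes at most $2k+1$ of the operators above, so only finitely many exponents occur. Since $\|x\|_{L^q}\le\|x\|_{L^\infty}$ for every $q$, Steps 5 and 6 of Section 5 give the theorem. ∎

## References

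- [AB] A. Alfonsi, V. Bally, *A generic construction for high order approximation schemes of semigroups using random grids*, Numer. Math. 148 (2021).
- [BT] C. Bayer, J. Teichmann, *Cubature on Wiener space in infinite dimension*, arXiv:0712.3763.
- [Br] C.-E. Bréhier, *Influence of the regularity of the test functions for weak convergence in numerical discretization of SPDEs*, J. Complexity 56 (2020).
- [BNVW] Z. Brzeźniak, J. van Neerven, M. Veraar, L. Weis, *Itô's formula in UMD Banach spaces and regularity of solutions of the Zakai equation*, J. Differential Equations 245 (2008).
- [CJL] S. Cox, A. Jentzen, F. Lindner, *Weak convergence rates for temporal numerical approximations of stochastic wave equations with multiplicative noise*, arXiv:1901.05535.
- [CJLS] J. Cui, D. Jin, H. Liu, D. Sheng, *Quantitative asymptotic error analysis and Richardson extrapolation for exponential Euler approximations of stochastic wave equations*, arXiv:2610.16896.
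- [DJR] G. Da Prato, A. Jentzen, M. Röckner, *A mild Itô formula for SPDEs*, Trans. Amer. Math. Soc. 372 (2019).
- [DZ] G. Da Prato, J. Zabczyk, *Stochastic Equations in Infinite Dimensions*, 2nd ed., Cambridge University Press, 2014.
- [De] A. Debussche, *Weak approximation of stochastic partial differential equations: the nonlinear case*, Math. Comp. 80 (2011), 89–117.
- [DGK] A. Djurdjevac, M. Gerencsér, H. Kremp, *Higher order approximation of nonlinear SPDEs with additive space-time white noise*, arXiv:2406.03058.
- [DTV] P. Dörsek, J. Teichmann, D. Velušček, *Cubature methods for stochastic (partial) differential equations in weighted spaces*, arXiv:1201.4024.
- [LV] T. Lyons, N. Victoir, *Cubature on Wiener space*, Proc. R. Soc. Lond. A 460 (2004).
- [TT] D. Talay, L. Tubaro, *Expansion of the global error for numerical schemes solving stochastic differential equations*, Stochastic Anal. Appl. 8 (1990).
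- [W] J. D. Watson, *Randomly compiled quantum simulation with exponentially reduced circuit depths*, arXiv:2411.04240.
- [Z] X. Zhang, *Compound Poisson particle approximation for McKean–Vlasov SDEs*, arXiv:2306.06816.
- [ZZ] X. Zhang, Y. Zhao, *Strong approximation for stochastic Volterra equations by compound Poisson processes*, arXiv:2510.27323.
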